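\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\jcb}{Jcb}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Aux}{\mathrm{Aux}}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
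\newcommand{\Q}{\mathbb Q}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gsk}{\mathbf K_+}
\newcommand{\isp}{\mathrm{I_{sp}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{Integration in henselian valued fields with sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Hrushovski--Kazhdan style motivic integration, as an isomorphism of Grothendieck semirings, in henselian valued fields of characteristic $0$ with a section of the leading term map and arbitrary extra structure in the leading term sorts. Nothing is assumed about the residue field, the value group, the residue characteristic, or the ramification, and volume forms are allowed. Every henselian field of characteristic $0$ has an elementary extension with a section in our sense. The kernel of the lifting map $\LL$ is generated by the usual blowup relation and, in mixed characteristic, one further family of relations. For discretely valued fields with Teichm\"uller representatives one relation suffices. In positive characteristic the theorem fails.
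\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integration theory of Hrushovski and Kazhdan \cite{HK} identifies the Grothendieck semiring of definable sets in an algebraically closed valued field of residue characteristic $0$ with a semiring built from the leading term sort $\RV$, modulo a congruence $\isp$ that has a single generator. Yin \cite[Theorem~5.17]{Yin} showed that this remains true after adding a section $\sn:\RV\to\VF$, a cross-section, and arbitrary structure in $\RV$. His theorem is confined to algebraically closed fields of residue characteristic $0$. He also leaves open whether volume forms, beyond those with values in the value group, can be accommodated in the presence of $\sn$.

The most general isomorphism theorem known to us is that of Stout and Vermeulen \cite{SV}, for effective $1$-h-minimal theories of residue characteristic $0$. It does not apply to sections, which destroy Hensel minimality \cite{CHR}, nor to fields such as $\Q((t))$, which are not effective. They leave mixed characteristic open. The inverse Frobenius of an infinite residue field has no definable lift, and they observe that it is unclear how an isomorphism theorem should even be stated \cite[\S1.2]{SV}. What is available in mixed characteristic is a universality theorem for $\Q_p$ \cite{CH}, and integration theories such as \cite{CL2} that are not defined by a universal property.

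In this paper we prove the isomorphism theorem with sections for all henselian valued fields of characteristic $0$. Let $\MM$ be the maximal ideal and let $p$ be the characteristic exponent of the residue field. We take $\RV=K^\times/(1+p\MM)\cup\{0\}$. A section is a right inverse of $\rv:K\to\RV$ at whose values integer polynomials either vanish or are not too small (Definition~\ref{def:sn}). For $p=1$ this is exactly Yin's notion. Teichm\"uller expansions give examples for $p>1$, and every henselian field of characteristic $0$ acquires a section in an elementary extension (Proposition~\ref{prop:exist}). Over any set of parameters we obtain isomorphisms
\[
\int:\gsk\VF\longrightarrow(\gsk\RV)[X]/\isp
\qquad\text{and}\qquad
\int:\gsk\mu\VF[n]\longrightarrow\gsk\mu\RV/\mu\isp\quad(n\geq1);
\]
see Theorems~\ref{thm:main} and~\ref{thm:vol}. The variable $X$ stands for $\MM$. The congruence $\isp$ is generated by $X\sim1+[\{\xi\in\RV:0<|\xi|<1\}]X$ and, if $p>1$, by relations that cut a disc into discs at most $|p|^{-1}$ times smaller. The second isomorphism answers Yin's question on volume forms. It also shows that, once a section is present, only the absolute value of a form matters.

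The construction has three steps.
\begin{itemize}
\item \emph{Step 1.} Every definable set is a disjoint union of boxes indexed by an $\RV$-sort set.
\item \emph{Step 2.} The lifting map $\LL$ is therefore surjective, and it respects $\isp$.
\item \emph{Step 3.} The class of a decomposition into boxes depends, modulo $\isp$, only on the isomorphism class of the set.
\end{itemize}
The main new ingredient is Lemma~\ref{lem:key}. It says that all cancellation in a polynomial with coefficients from the section is explained by linear relations that are definable from leading terms. This yields quantifier elimination and Step~1 at once in all residue characteristics. It also shows that a line can be decomposed by finitely many successive translations, which makes Step~3 short.

Several ideas are borrowed. Cutting a definable set into pieces that are definable without the section, once values of the section are named, is Yin's method. The exchange of two coordinates in Proposition~\ref{prop:perm} follows \cite{HK,CL1}, and passing to the graph of a bijection follows \cite{CL1}. Our condition on sections is modeled on the approximation properties of roots of unity and Teichm\"uller points in \cite{TV,Bu}. For earlier elimination and completeness results with sections, see \cite{vdD2,Ke} in residue characteristic $0$ and \cite{vdD1} for Witt vectors.

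We do not treat analytic structure on the field, nor the second isomorphism of \cite[Theorem~5.17]{Yin}, which concerns a cross-section without a full section. The sections that we construct in infinitely ramified fields are not canonical.

In \S\ref{sec:prelim} we introduce sections and analyze definable sets. The semirings attached to $\RV$ and $\VF$ are defined in \S\ref{sec:RV} and \S\ref{sec:VF}, where Steps~1 and~2 are completed. Step~3 and the main theorems are in \S\ref{sec:ker}. In \S\ref{sec:last} we specialize to discretely valued fields and give counterexamples in positive characteristic.

\section{Preliminaries and the structure of definable sets}\label{sec:prelim}

Let $K$ be a henselian, nontrivially valued field of characteristic $0$, with valuation ring $\OO$, maximal ideal $\MM$, and residue field $k$. The valuation is written multiplicatively as $|\cdot|$. Let $p=\operatorname{char}k$ if this is positive, and $p=1$ otherwise. For $N\geq1$ let
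\[
\rv_N:K\longrightarrow\RV_N=K^\times/(1+N\MM)\cup\{0\}
\]
be the natural map. The $\RV_N$ are the \emph{auxiliary sorts}. We abbreviate $\RV_p$, $\rv_p$ to $\RV$, $\rv$.

The ring $\OO_w=\OO[1/p]$ is the ring of a henselian valuation $w$, possibly trivial, of residue characteristic $0$. Its maximal ideal is $\MM_w=\bigcap_NN\MM$. We write $x\approx y$ if $\rv_N(x)=\rv_N(y)$ for all $N$, that is, if $y-x\in x\MM_w$.

A \emph{disc} is a set $c+t\MM$, where $t=0$ is allowed. Two discs are nested or disjoint. A function $f$ is \emph{regular} on an infinite disc $B$ if it is differentiable on $B$ and
\[
|f(x)-f(y)|=|f'(x)||x-y|,\qquad f(x+t\MM)=f(x)+f'(x)t\MM
\]
whenever $x,y\in B$ and $x+t\MM\sub B$. Then $|f'|$ is constant on $B$, and $f$ is regular on every infinite subdisc.

We use two known facts about the pure valued field. The first is due to Basarab and Kuhlmann; see \cite[\S4]{Fl}. The second combines preparation with the Jacobian property; see \cite[\S2.3, \S3.1]{CHRV}, which applies by \cite[\S6]{CHR}, and also \cite[\S6.3]{CLip}.

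\begin{fact}\label{fact}
The following hold in $K$ as a pure valued field.
\begin{enumerate}
\item Every formula $\phi(x,\zeta)$, with $x$ in the field sort and $\zeta$ in auxiliary sorts, is equivalent to a formula $\theta(\rv_NP(x),\zeta)$, where $P$ is a tuple of polynomials over $\Z$ and $\theta$ involves only auxiliary sorts.
\item Let $f:K\to K$ be definable over a subfield $F$ and let $N\geq1$. There are $M\geq1$ and a nonempty finite $F$-definable set $C\sub K$ such that, on each infinite fiber of $x\mapsto(\rv_M(x-c))_{c\in C}$, the function $\rv_N\circ f$ is constant and $f$ is regular.
\end{enumerate}
\end{fact}

\begin{defn}\label{def:sn}
A \emph{section} is a function $\sn:\RV\to K$ with $\rv\circ\sn=\mathrm{id}$ that satisfies the following \emph{gap condition}. For every nonzero $P=\sum_\alpha c_\alpha Y^\alpha\in\Z[Y_1,\dots,Y_n]$ there is $N\geq1$ such that, for all $\xi\in(\RV^\times)^n$,
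\[
P(\sn\xi)=0\qquad\text{or}\qquad|P(\sn\xi)|\geq|N|\min_{c_\alpha\neq0}|(\sn\xi)^\alpha|.
\]
\end{defn}

A section remains a section in elementary extensions.

\begin{lem}\label{lem:crit}
Suppose that $\rv\circ\sn=\mathrm{id}$. In an $\aleph_1$-saturated elementary extension of $(K,\sn)$, let $\mathbf S$ be the group generated by $\sn(\RV^\times)$. Then $\sn$ is a section if and only if $\mathbf S\cap\OO_w^\times$ is contained in a subfield of $\OO_w$.
\end{lem}
\begin{proof}
Suppose that $\sn$ is a section, and let $y$ be an integer combination of elements $m_j\in\mathbf S\cap\OO_w^\times$. For a suitable $m\in\mathbf S$ we have $my=P(\sn\xi)$, where every monomial of $P$ takes one of the values $mm_j$. So $y$ is $0$ or a unit of $\OO_w$. Hence the fraction field of the ring of all such $y$ lies in $\OO_w$.

Conversely, group the terms of $P(\sn\xi)$ by their $w$-values. By the hypothesis, the sum of a group is $0$ or has the $w$-value of its terms. So for each $\xi$ the gap condition holds with some $N$. By saturation one $N$ serves for all $\xi$.
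\end{proof}

\begin{prop}\label{prop:exist}
\begin{enumerate}
\item If $p=1$, then a right inverse $\sn$ of $\rv$ is a section if and only if it is multiplicative and $\sn(k^\times)\cup\{0\}$ is a subfield, as in \cite[Definition~2.2]{Yin}. Such a map exists on $K$.
\item Let $K$ be complete and discretely valued, with $k$ perfect of characteristic $p>1$. Let $\varpi$ be a uniformizer, $|p|=|\varpi^e|$, and let $[\,\cdot\,]$ be the Teichm\"uller map. The elements $\varpi^n\sum_{i=0}^e[a_i]\varpi^i$ with $n\in\Z$ and $a_0\neq0$ are the nonzero values of a section.
\item Every henselian valued field of characteristic $0$ has an elementary extension that carries a section.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $\sn$ has the two properties, then $\mathbf S\cap\OO^\times=\sn(k^\times)$ and Lemma~\ref{lem:crit} applies. Conversely, a subfield of $\OO$ that contains $\mathbf S\cap\OO^\times$ must equal $\sn(k^\times)\cup\{0\}$. It contains $\sn(\xi)\sn(\eta)/\sn(\xi\eta)\in1+\MM$, which is therefore $1$.

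For existence, Hensel's lemma gives a subfield $k_0\sub\OO$ that maps onto $k$, and shows that $1+\MM$ is divisible. So the projection $k_0^\times(1+\MM)\to1+\MM$ extends to a homomorphism on $K^\times$. Its kernel maps isomorphically onto $\RV^\times$.

(2) The ring $\OO$ is free of rank $e$ over $W(k)$. For $P\in\OO[Y_1,\dots,Y_n]$, the Witt components of the $e$ coordinates of $P([a])$ are polynomials in $a$ over $k$. By Hilbert's basis theorem there is $j$ such that $P([a])\in p^j\OO$ implies $P([a])=0$. Hence, in an elementary extension of $(K,[\,\cdot\,],\varpi^\Z)$, the field $L$ generated by $K$ and all Teichm\"uller representatives lies in $\OO_w$. An element of $\mathbf S$ is the product of an element of $L^\times$ and a possibly nonstandard power of $\varpi$. That power is a $w$-unit only if it is standard. So Lemma~\ref{lem:crit} applies.

(3) We may assume $p>1$. Suppose first that $\OO/p\OO$ is finite. We may take $K$ to be $\aleph_1$-saturated, so that it has a cross-section $\csn$ \cite{vdD2}. By (1), applied to $w$, there are a subfield $L\sub\OO_w$ and an endomorphism $\sigma$ of $K^\times$ with $\sigma(x)\approx x$ and $\sigma(\OO_w^\times)=L^\times$. Replace $\csn$ by $\sigma\circ\csn$. Its value $\varpi$ at the largest element $<1$ of the value group then lies in $L$. Choose a finite set $S\sub L$ of representatives of $\OO^\times/(1+p\MM)$, and let $\sn$ take its nonzero values in $S\cdot\operatorname{im}(\csn)$. In every elementary extension, $\mathbf S\cap\OO_w^\times\sub\Q(S,\varpi)\sub L$. So $\sn$ is a section.

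Now suppose that $\OO/p\OO$ is infinite. We may assume that $K$ has uncountable cardinality $\kappa$, and that either $k$ or the interval $(|p|,1)$ of the value group has cardinality $\kappa$. For each subfield $F$ of cardinality $<\kappa$ there is then a $t\in\OO$ such that
\begin{equation}\label{eq:gauss}
\Bigl|\sum_{j\leq d}c_jt^j\Bigr|\geq|p|^d\max_j|c_j|\qquad\text{for all $d$ and all }c_j\in F.
\end{equation}
Indeed, take $t$ with residue transcendental over the residue field of $F$, or with $|t|\in(|p|,1)$ outside the divisible hull of $|F^\times|$.

Well-order $\RV^\times$ in type at most $\kappa$ and define $\sn$ by recursion. Given $\xi$, pick $a\in\rv^{-1}(\xi)$, let $F$ be generated by $a$ and the earlier values of $\sn$, choose $t$ as in \eqref{eq:gauss}, and put $\sn\xi=a(1+p^2t)$. The substitution $Y\mapsto1+Y$ preserves the Gauss norm. Hence
\[
\Bigl|\sum_{j\leq d}c_j(\sn\xi)^j\Bigr|\geq|p|^{3d}\max_j|c_j(\sn\xi)^j|\qquad(c_j\in F).
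\]
By induction on $n$, if $\xi_1,\dots,\xi_n$ are distinct and $P$ has degree at most $d$, then $|P(\sn\xi)|\geq|p|^{3dn}\max_\alpha|c_\alpha(\sn\xi)^\alpha|$. For repeated arguments, apply this to the finitely many polynomials obtained from $P$ by identifying variables.
\end{proof}

\begin{conv}
From now on $K$ carries a section $\sn$ and an arbitrary family of extra relations on the auxiliary sorts. We work in a sufficiently saturated and homogeneous elementary extension $\gC$, with field sort $\VF$. We write $\Aux$ for the union of the auxiliary sorts, and also for any finite product of them. An \emph{auxiliary set} is a subset of such a product. Definability refers to the full language, and $A$ is a small set of parameters from any sorts.

Let $\mathbf k$ be the field generated by $\mathbf S\cap\OO_w^\times$, and let $\mathbf G=\mathbf k^\times\mathbf S$. Both are invariant under $\aut(\gC)$. By Lemma~\ref{lem:crit}, $\mathbf k\sub\OO_w$ and $\mathbf G\cap\OO_w^\times=\mathbf k^\times$.
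\end{conv}

For $x\in\VF$ put $s_0(x)=0$ and $s_{j+1}(x)=s_j(x)+\sn\rv(x-s_j(x))$. If $x\neq0$ and $j\geq1$, then $|x-s_j(x)|<|p^jx|$. Thus
\begin{equation}\label{eq:digits}
\rv_{p^j}(x)=\rv_{p^j}(s_j(x))\qquad(j\geq1).
\end{equation}

\begin{lem}\label{lem:key}
Let $E$ be a small definably closed set, and let $F\sub\VF$ be a field containing $\mathbf G\cap E$. Let $a,a'\in\VF^n$ satisfy
\[
\rv_NP(a)=\rv_NP(a')\in E\qquad\text{for all $P\in F[Y]$ and all $N$}.
\]
Then $P(a)\approx P(a')$ for all $P\in F[\mathbf G][Y]$.
\end{lem}
\begin{proof}
Write $P=\sum_{i=1}^rm_iP_i$ with $m_i\in\mathbf G$ and $P_i\in F[Y]$. We use induction on $r$, the case $r=0$ being trivial. Put $y_i=P_i(a)$. If $y_i=0$, then $P_i(a')=0$ and the $i$th term can be dropped. So assume that all $y_i\neq0$.

Let $I$ be the set of indices for which $m_iy_i\OO_w$ is largest; say $1\in I$. We have $P(a')-P(a)\in m_1y_1\MM_w$. So we are done unless $\sum_{i\in I}m_iy_i\in m_1y_1\MM_w$, which we now assume. For $i\in I$ put
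\[
n_i=\sn\rv(y_i)\in\mathbf G\cap E,\qquad u_i=y_i/n_i\in\OO^\times,\qquad d_i=\frac{m_in_i}{m_1n_1}\in\mathbf k^\times.
\]
The $\mathbf k$-vector space
\[
V=\Bigl\{(e_i)\in\mathbf k^I:\sum_{i\in I}e_iu_i\in\MM_w\Bigr\}
\]
contains $(d_i)$, and $\dim V<|I|$ because the $u_i$ are units. Every $\rv_N(u_i)$ lies in $E$, so $\aut(\gC/E)$ fixes $u_i$ modulo $\MM_w$ and preserves $V$. It therefore fixes the reduced echelon basis $(e^{(j)})_j$ of $V$. The entries of this basis lie in $\mathbf k\cap E\sub F$.

Write $(d_i)=\sum_j\lambda_je^{(j)}$ with $\lambda_j\in\mathbf k$. Then
\[
\sum_{i\in I}m_iP_i=\sum_jm_1n_1\lambda_j\Bigl(\sum_{i\in I}e^{(j)}_in_i^{-1}P_i\Bigr).
\]
The inner sums lie in $F[Y]$, and $m_1n_1\lambda_j\in\mathbf G\cup\{0\}$. So $P$ has an expression with fewer than $r$ terms, and the inductive hypothesis applies.
\end{proof}

\begin{prop}\label{prop:qe}
Every $\emptyset$-definable subset of $\VF^n\times\Aux$ has the form
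\begin{equation}\label{eq:simple}
\{(x,\zeta):\exists\eta\in\RV^l\ \ (\rv_NP(x,\sn\eta),\eta,\zeta)\in\Theta\},
\end{equation}
where $P$ is a tuple of polynomials over $\Z$ and $\Theta$ is a $\emptyset$-definable auxiliary set.
\end{prop}
\begin{proof}
Call the sets \eqref{eq:simple} \emph{simple}. Unnested atomic formulas define simple sets, since an equation in $\VF$ can be written as $\rv(\cdot)=0$. Simple sets are closed under finite unions, finite intersections, and projections along auxiliary coordinates. They are closed under projection along a $\VF$-coordinate $x_1$: apply Fact~\ref{fact}(1) to the formula $\exists x_1\,\rv_NP(x,z)=\beta$ and substitute $\sn\eta$ for $z$. It remains to treat complements.

Let $Z$ be simple and $(a,\zeta)\notin Z$. Let $E=\dcl(\dcl(a)\cap\Aux)$, and let $F$ be the field generated by $\mathbf G\cap E$. For $Q\in F[Y]$ we have $\rv_MQ(a)\in E$. By Lemma~\ref{lem:key} and the form of $Z$, the conditions $\rv_MQ(x)=\rv_MQ(a)$, for all such $Q$ and all $M$, together imply $(x,\zeta)\notin Z$. By saturation finitely many of them suffice. After clearing denominators, we obtain a condition $\rv_MQ(x,\sn\eta_0)=\beta_0$, with $Q$ a tuple over $\Z$, that holds at $a$ and implies $(x,\zeta)\notin Z$. Put
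\[
\Theta'=\{(\beta,\eta,\zeta'):\forall x\ (\rv_MQ(x,\sn\eta)=\beta\rightarrow(x,\zeta')\notin Z)\}.
\]
The simple set given by $Q$, $M$, $\Theta'$ contains $(a,\zeta)$ and is disjoint from $Z$. By saturation, finitely many such sets cover the complement of $Z$.
\end{proof}

Let $\DD_A$ be the relative algebraic closure in $\VF$ of the field generated by $A\cap\VF$ and $\sn(\RV)$. A \emph{basic set} is a set $\{x\in\VF^n:\rv_NP(x)=\beta\}$, where $P$ is a tuple of polynomials over $\Z[A\cap\VF,\sn(\RV)]$. By Proposition~\ref{prop:qe}, every subset of $\VF^n$ that is definable over $A\cup\Aux$ is a union of basic sets. By \eqref{eq:digits}, a basic set is definable over $\DD_A$ in the pure valued field. A basic set is open unless it lies in the zero set of a nonzero polynomial over $\DD_A$. It follows that $\DD_A=\acl(A\cup\Aux)\cap\VF$.

\begin{defn}
A \emph{chain} over $A$ is a function $\tau=(\tau_1,\dots,\tau_l):\VF\to\RV^l$, $l\geq1$, of the form
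\[
\tau_i(x)=\rv\bigl(x-c_i(\tau_1(x),\dots,\tau_{i-1}(x))\bigr),
\]
where the \emph{centers} $c_i:\RV^{i-1}\to\VF$ are $A$-definable functions. An \emph{$A$-disc} is a disc $c+t\MM$ with $c,t\in\dcl(A)$.
\end{defn}

The concatenation of two chains is a chain that refines both. We have $\rv^{-1}(\xi)=\sn\xi+p\sn(\xi)\MM$, and a nonempty intersection of finitely many discs is one of them. So each nonempty fiber $\tau^{-1}(\xi)$ of a chain over $A$ is an $A\xi$-disc.

\begin{prop}\label{prop:type}
Let $a\in\VF$, and let $\gb$ be the intersection of the fibers through $a$ of all chains over $A$. Suppose that none of these fibers is $\{a\}$. Then all points of $\gb$ have the same type over $A\cup\Aux$, the set $\gb$ is disjoint from $\DD_A$, and $x-c\approx a-c$ for all $x\in\gb$ and $c\in\DD_A$.
\end{prop}
\begin{proof}
Let $E$ be the definable closure of $A$ and all the values $\tau(a)$ of chains over $A$. Let $F=E\cap\VF$. Any $c\in F$ is an $A$-definable function of some $\tau(a)$. So $\tau$ can be prolonged by steps whose centers at $a$ are $c+s_0(a-c),c+s_1(a-c),\dots$. This shows that $a\notin F$. By \eqref{eq:digits} it also shows that $x-c\approx a-c$ for $x\in\gb$. Conversely, all centers used at $a$ lie in $F$. Therefore
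\[
\gb=\bigcap_{c\in F}\bigl(a+(a-c)\MM_w\bigr).
\]
So $\gb$ is disjoint from $F$ and is infinite by saturation. It is closed under averages of finite sets, because $\Q\sub\OO_w$. The same description gives
\begin{equation}\label{eq:outside}
x-c\approx a-c\qquad\text{whenever $x\in\gb$ and $c\notin\gb$}.
\end{equation}

By its definition, $\gb$ is invariant under $\aut(\gC/E)$. If a finite $E$-definable set $C$ met $\gb$, the average of $C\cap\gb$ would lie in $F\cap\gb$, which is empty. So by Fact~\ref{fact}(2) and \eqref{eq:outside}, $\rv_NP$ is constant on $\gb$ for all $P\in F[Y]$ and all $N$. Its value is fixed by $\aut(\gC/E)$ and hence lies in $E$.

Lemma~\ref{lem:key} now shows that every basic set contains $\gb$ or is disjoint from it. This proves the first assertion. Each $c\in\DD_A$ lies in a finite set that is definable over $A\cup\Aux$. Since $\gb$ is infinite, $c\notin\gb$, and \eqref{eq:outside} applies.
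\end{proof}

\begin{prop}\label{prop:prep}
Let $W\sub\VF\times\Aux$ and $f:\VF\to\VF$ be $A$-definable. There is a chain $\tau$ over $A$ such that $W_x=\{\zeta:(x,\zeta)\in W\}$ is constant on each fiber of $\tau$, and $f$ is regular on each infinite fiber.
\end{prop}
\begin{proof}
For a given chain, the set of points whose fiber has the required properties is $A$-definable. This set can only grow under concatenation. By saturation it is enough to find, for each $a$, a chain that works at $a$. We may assume that Proposition~\ref{prop:type} applies to $a$. Then $W_x=W_a$ on $\gb$.

The point $(a,f(a))$ lies in a basic set contained in the graph of $f$. That set is the graph of a restriction $f_0$ of $f$, and the domain of $f_0$ contains $\gb$. Extend $f_0$ by $0$ and apply Fact~\ref{fact}(2). The resulting set $C$ lies in $\DD_A$, so $f_0$ is regular on a disc that contains $\gb$. By saturation, the fiber through $a$ of a single chain lies in this disc, in the domain of $f_0$, and in $\{x:W_x=W_a\}$.
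\end{proof}

A point $(x,\zeta)\in\VF^n\times\Aux$ is \emph{generic} over $A$ if $x_1,\dots,x_n$ are algebraically independent over $\DD_A$. Auxiliary parameters do not affect this notion. An $A$-definable bijection between subsets of $\VF^n\times\Aux$ preserves generic points, since $\DD_A=\acl(A\cup\Aux)\cap\VF$ for every $A$. We give the auxiliary sorts the discrete topology.

\begin{lem}\label{lem:generic}
\begin{enumerate}
\item Every infinite $A$-disc contains a generic point.
\item An $A$-definable set contains a neighborhood of each of its generic points. At a generic point of its domain, an $A$-definable function into $\Aux$ is locally constant, and one into $\VF$ is differentiable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By induction on the length, every chain has an infinite fiber that meets the disc. By saturation, the disc has a point all of whose fibers are infinite. Proposition~\ref{prop:type} shows that this point is not in $\DD_A$.

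(2) A basic set that contains a generic point is open. This gives the claims about sets and about functions into $\Aux$. Let $f$ be a function into $\VF$, with the auxiliary arguments fixed, and let $x$ be generic. Then $y=f(x)$ is algebraic over $\DD_A(x)$. The polynomials over $\DD_A$ that vanish at $(x,y)$ are the multiples of one irreducible $Q$, and the derivative of $Q$ in the last variable does not vanish at $(x,y)$. By Hensel's lemma, the zero set of $Q$ near $(x,y)$ is the graph of a differentiable function.

Take a basic set $\{\rv_NP=\beta\}$ that contains $(x,y)$ and lies in the graph of $f$. For each entry $P_i$ of $P$, either $Q$ divides $P_i$ or $\rv_NP_i$ is constant near $(x,y)$. So this set contains the zero set of $Q$ near $(x,y)$, and $f$ is differentiable at $x$.
\end{proof}

\section{The Grothendieck semirings of $\RV$}\label{sec:RV}

All objects and morphisms below are $A$-definable, unless other parameters are indicated. Sums are given by disjoint unions, formed by padding and tagging, and products by cartesian products.

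\begin{defn}
Let $\gsk\RV$ be the semiring of definable auxiliary sets modulo definable bijections. Let $\gsk\mu\RV$ be the semiring of pairs $(U,\omega)$, where $U$ is a definable auxiliary set and $\omega:U\to\RV^\times$ is a definable function, modulo definable bijections that preserve $|\omega|$. In a product the functions are multiplied.
\end{defn}

The polynomial semiring $(\gsk\RV)[X]$ is the graded semiring $\gsk\RV[*,\cdot]$ of \cite{Yin}. Put $H=\{\xi\in\RV:0<|\xi|<1\}$. For a definable function $\lambda:U\to\RV$ with $|p|<|\lambda(u)|\leq1$ for all $u$, put
\[
U_\lambda=\bigl\{(u,\xi):u\in U,\ \xi\in\rv\bigl(1+\sn(\lambda(u))\MM\bigr)\bigr\}.
\]
If $p=1$, there is no such function on a nonempty set.

\begin{defn}\label{def:isp}
In $(\gsk\RV)[X]$, a \emph{blowup} and a \emph{subdivision} replace a summand $[U]X^j$, $j\geq1$, respectively by
\[
[U]X^{j-1}+[U\times H]X^j\qquad\text{and}\qquad[U_\lambda]X^j.
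\]
In $\gsk\mu\RV$, they replace a summand $[U,\omega]$ respectively by
\[
[U\times H,\ \omega(u)\rv(p)\xi]\qquad\text{and}\qquad[U_\lambda,\ \omega(u)\rv(p)/\lambda(u)].
\]
Let $\isp$ and $\mu\isp$ be the equivalence relations generated by these operations. Both are denoted by $\sim$.
\end{defn}

Multiplying an operation by an object gives a sequence of operations. So $\isp$ and $\mu\isp$ are semiring congruences. Note that $\isp$ preserves the degree in $X$.

We treat the two cases together. If $(r_u)_{u\in U}$ is a definable family of objects indexed by an auxiliary set, then $\sum_ur_u$ denotes the total object.

\begin{lem}\label{lem:sum}
If $r_u\sim r'_u$ over $Au$ for every $u\in U$, then $\sum_ur_u\sim\sum_ur'_u$ over $A$.
\end{lem}
\begin{proof}
The relation $r_u\sim r'_u$ is witnessed by a finite sequence of isomorphisms, blowups, subdivisions, and their inverses. For a fixed choice of formulas, the set of $u$ for which they define such a sequence is $A$-definable. By compactness, we may partition $U$ into finitely many definable pieces, on each of which one choice works. The total of a family of isomorphisms, blowups, or subdivisions is again of the same kind.
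\end{proof}

The \emph{class} $\cl B$ of an $A$-disc $B=c+t\MM$ is defined as follows. In $(\gsk\RV)[X]$ it is $X$ if $t\neq0$, and $1$ if $t=0$. In $\gsk\mu\RV$ it is the class of a point with the function $\rv(t)$ if $t\neq0$, and $0$ if $t=0$.

\begin{lem}\label{lem:split}
For every $A$-disc $B$ and every chain $\tau$ over $A$,
\[
\cl B\sim\sum_{\xi\in\tau(B)}\cl{B\cap\tau^{-1}(\xi)}.
\]
\end{lem}
\begin{proof}
On the fiber $\tau_1=\xi_1$, the remaining steps of $\tau$ form a shorter chain over $A\xi_1$, and $B\cap\tau_1^{-1}(\xi_1)$ is an $A\xi_1$-disc. By induction and Lemma~\ref{lem:sum}, we may assume that $\tau(x)=\rv(x-c)$. We may also assume that $B=b+t\MM$ with $t\neq0$.

If $c\in B$, then $\tau(B)=\{0\}\cup\rv(t)H$. The fiber over $0$ is a point, and the fiber over $\rv(t)\xi$ is a translate of $pt\sn(\xi)\MM$. So the right side is a blowup of $\cl B$.

If $c\notin B$, put $\lambda=t/(b-c)$, so that $|\lambda|\leq1$ and $B-c=(b-c)(1+\lambda\MM)$. If $|\lambda|\leq|p|$, then $\tau$ is constant on $B$. Otherwise $\tau(B)=\rv(b-c)\rv(1+\lambda\MM)$, and the corresponding fibers are translates of $(pt/\lambda)\MM$ contained in $B$. So the right side is a subdivision of $\cl B$.
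\end{proof}

\section{The Grothendieck semirings of $\VF$ and decompositions}\label{sec:VF}

\begin{defn}
Let $\gsk\VF$ be the semiring of definable sets $Z\sub\VF^n\times\Aux$, for all $n$, modulo definable bijections.

Such a set is \emph{null} if it has no generic point. A \emph{volume form} on $Z$ is a definable function $\omega:Z\to\RV^\times$. The objects of $\mu\VF[n]$ are the pairs $(Z,\omega)$ with $Z\sub\VF^n\times\Aux$. A morphism $(Z,\omega)\to(Z',\omega')$ is a definable bijection $f$, between the complements of null subsets of $Z$ and $Z'$, such that at all generic points
\begin{equation}\label{eq:jac}
\omega=(\omega'\circ f)\cdot\rv(\jcb f).
\end{equation}
The category $\mu_\Gamma\VF[n]$ has the same objects, but only the absolute values of the two sides of \eqref{eq:jac} are required to agree.
\end{defn}

The Jacobian determinant $\jcb f$ is taken in the $\VF$-coordinates. It exists at generic points by Lemma~\ref{lem:generic}, and it satisfies the chain rule there. No condition is imposed on the auxiliary fibers of $Z$.

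\begin{defn}
An \emph{$A$-box} is a set
\[
\{x\in\VF^n:x_i\in c_i(x_1,\dots,x_{i-1})+t_i\MM\text{ for all }i\},
\]
where the $c_i$ are $A$-definable functions and $t_i\in\dcl(A)$. Its class is $\prod_i\cl{t_i\MM}$.

A \emph{decomposition} of $Z\sub\VF^n\times\Aux$ is a definable surjection $\pi$ from $Z$ onto an auxiliary set $U$ such that each fiber $\pi^{-1}(u)$ is the product of an $Au$-box and an auxiliary point. If $Z$ has a volume form $\omega$, we require $\omega$ to be constant on each fiber, and the class of the box is multiplied by the class of a point with that value. The class $\cl\pi$ is the sum over $u\in U$ of the classes of the boxes.
\end{defn}

By compactness, the data $c_i$, $t_i$ can be chosen uniformly in $u$. The $|t_i|$ are determined by the box, so $\cl\pi$ does not depend on this choice. By Lemma~\ref{lem:generic}(1), applied to one coordinate at a time, a box is null if and only if some $t_i$ is $0$.

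\begin{lem}\label{lem:dec}
Every definable set, with or without a volume form, has a decomposition.
\end{lem}
\begin{proof}
We use induction on $n$, for all $A$. If $n=0$, take the identity. Let $n\geq1$, and write $Z_x$ for the fiber of $Z$ over a value $x$ of the first coordinate. By the inductive hypothesis and compactness, there are decompositions $\pi_x$ of $Z_x$ that are definable uniformly in $x$, together with their data.

Let $W$ consist of the tuples $(x,u,\zeta,\omega,\rv t_2,\dots,\rv t_n)$, where $u$ is in the image of $\pi_x$ and the remaining entries describe the fiber $\pi_x^{-1}(u)$: its auxiliary point, the value of the form (if any), and its radii. Choose a chain $\tau$ for $W$ by Proposition~\ref{prop:prep}. Since $t_i\MM=\sn(\rv t_i)\MM$, the function $(x,z)\mapsto(\tau(x),\pi_x(z))$ is a decomposition of $Z$.
\end{proof}

For $n\geq1$ define the \emph{lifting maps} by
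\[
\LL\Bigl(\sum_j[U_j]X^j\Bigr)=\sum_j[\MM^j\times U_j],\qquad\LL_n[U,\omega]=[\MM^n\times U,\ \omega(u)].
\]
The first is a semiring homomorphism into $\gsk\VF$. The second is a well-defined additive map into $\gsk\mu\VF[n]$. Indeed, if $g:(U,\omega)\to(U',\omega')$ preserves absolute values, then multiplying the first coordinate by the unit $\sn(\omega(u)/\omega'(gu))$ lifts $g$ to a morphism.

\begin{prop}\label{prop:lift}
If $\pi$ is a decomposition of $Z$, then $\LL\cl\pi=[Z]$. If it is a decomposition of $(Z,\omega)\in\mu\VF[n]$, then $\LL_n\cl\pi=[Z,\omega]$. The maps $\LL$ and $\LL_n$ are surjective, and they are constant on the classes of $\isp$ and $\mu\isp$, respectively.
\end{prop}
\begin{proof}
The functions $(x_i-c_i(x_1,\dots,x_{i-1}))/t_i$ with $t_i\neq0$ map a box bijectively onto a power of $\MM$. If no $t_i$ is $0$, the Jacobian of this map is $\prod_it_i^{-1}$ at generic points. Using these maps uniformly in $u$ proves the first two assertions. Surjectivity follows from Lemma~\ref{lem:dec}.

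The two sides of a blowup are the classes of the decompositions $(x,u)\mapsto u$ and $(x,u)\mapsto(u,\rv x_1)$ of $\MM^j\times U$, where $j=n$ in the case of forms. The two sides of a subdivision are the classes of the same two functions on
\[
\{(x,u):x_1\in1+\sn(\lambda(u))\MM,\ x_2,\dots,x_j\in\MM\},
\]
with the form $\omega/\lambda$ in the case of forms. So in both cases the two sides have the same lift.
\end{proof}

\section{The kernel of $\LL$ and integration}\label{sec:ker}

The next three results hold both with and without volume forms. A decomposition $\pi$ of $Z$ restricts to a decomposition $\pi_x$ of $Z_x$ over $Ax$.

\begin{lem}\label{lem:fiber}
Let $\pi$, $\pi'$ be decompositions of sets $Z$, $Z'$, each with at least one $\VF$-coordinate. If $\cl{\pi_x}\sim\cl{\pi'_x}$ over $Ax$ for all $x\in\VF$, then $\cl\pi\sim\cl{\pi'}$.
\end{lem}
\begin{proof}
Let $B_u$ be the projection of $\pi^{-1}(u)$ to the first coordinate. Let $r_u$ be the product of the remaining factors in the class of $\pi^{-1}(u)$, and put $U(x)=\{u:x\in B_u\}$. Then
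\[
\cl\pi=\sum_u\cl{B_u}r_u,\qquad\cl{\pi_x}=\sum_{u\in U(x)}r_u.
\]
Choose a chain $\tau$ on whose fibers $U(x)$ and its analogue for $\pi'$ are constant. Each $B_u$ is then a union of fibers of $\tau$. Each nonempty fiber $\tau^{-1}(\xi)$ has an $A\xi$-definable point $x_\xi$, which we choose uniformly. By Lemmas~\ref{lem:split} and~\ref{lem:sum},
\[
\cl\pi\sim\sum_u\sum_{\xi\in\tau(B_u)}\cl{\tau^{-1}(\xi)}r_u=\sum_{\xi\in\tau(\VF)}\cl{\tau^{-1}(\xi)}\cl{\pi_{x_\xi}}.
\]
The same holds for $\pi'$. By hypothesis, $\cl{\pi_{x_\xi}}\sim\cl{\pi'_{x_\xi}}$ over $Ax_\xi$, and hence over $A\xi$. Now apply Lemma~\ref{lem:sum}.
\end{proof}

\begin{cor}\label{cor:int}
Modulo $\sim$, the class of a decomposition of $Z$ depends only on $Z$ and its form. We denote it by $\int Z$. It is additive on finite definable partitions and has the following properties.
\begin{enumerate}
\item If $g:Z\to U$ and $g':Z'\to U$ are definable functions into an auxiliary set, and $\int g^{-1}(u)=\int g'^{-1}(u)$ over $Au$ for all $u$, then $\int Z=\int Z'$.
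\item If $\int Z_x=\int Z'_x$ over $Ax$ for all $x\in\VF$, then $\int Z=\int Z'$.
\item In the case of forms, null sets have integral $0$, and in (2) it suffices to consider generic $x$.
\end{enumerate}
\end{cor}
\begin{proof}
If $n=0$, a decomposition is a bijection. Independence of the decomposition follows by induction on $n$ from Lemma~\ref{lem:fiber}, and so does (2). Uniformly chosen decompositions of the fibers of $g$ combine to a decomposition of $Z$. This gives additivity and, by Lemma~\ref{lem:sum}, (1).

For (3), all boxes in a null set have class $0$. As in Lemma~\ref{lem:sum}, the set of $x$ with $\cl{\pi_x}\sim\cl{\pi'_x}$ is a union of $A$-definable sets. So is $\DD_A$. If these two sets cover $\VF$, then by compactness the congruence holds outside an $A$-definable subset of $\DD_A$. The parts of $Z$ and $Z'$ above this subset are null. Remove them and apply (2).
\end{proof}

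\begin{prop}\label{prop:perm}
The integral is invariant under permutations of the $\VF$-coordinates.
\end{prop}
\begin{proof}
It suffices to exchange two adjacent coordinates. By Corollary~\ref{cor:int}(2), we may assume that these are $x_1$ and $x_2$. By Corollary~\ref{cor:int}(1), we may assume that $Z$ is a box with data $c_i$, $t_i$ and a constant form. By the same property and Proposition~\ref{prop:prep}, we may assume that $B=c_1+t_1\MM$ is a point or that $c_2$ is regular on $B$. Let
\[
Y=\{(x_1,x_2):x_1\in B,\ x_2\in c_2(x_1)+t_2\MM\}.
\]
The later coordinates have constant radii over $Y$. So it is enough to show that $Y$, with its coordinates exchanged, is a box of the same class. This is clear if $t_1=0$. Otherwise let $d$ be the derivative of $c_2$ at $c_1$.

If $|dt_1|\leq|t_2|$, then $Y=B\times(c_2(c_1)+t_2\MM)$, and we are done.

If $|dt_1|>|t_2|$, then $c_2$ is a bijection from $B$ onto $B'=c_2(c_1)+dt_1\MM$. Let $g$ be its inverse. We claim that
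\[
Y=\{(x_1,x_2):x_2\in B',\ x_1\in g(x_2)+(t_2/d)\MM\}.
\]
Both sides lie in $B\times B'$, and there $|x_2-c_2(x_1)|=|d||x_1-g(x_2)|$, which proves the claim. The pairs $(t_1,t_2)$ and $(dt_1,t_2/d)$ have the same product and the same number of nonzero entries. So the classes agree.
\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be a henselian valued field of characteristic $0$ with a section and arbitrary extra structure on the auxiliary sorts. Over every parameter set $A$, the integral is an isomorphism of semirings
\[
\int:\gsk\VF\longrightarrow(\gsk\RV)[X]/\isp,
\]
with inverse $\LL$. A set admits a definable injection into some $\VF^j\times\Aux$ if and only if its integral has degree at most $j$.
\end{thm}
\begin{proof}
Let $f:Z\to Z'$ be a definable bijection, with $Z\sub\VF^n\times\Aux$. Let $G$ be its graph, with the $\VF$-coordinates of $Z$ listed first. For $x\in\VF^n$, the projection from $G_x$ to the auxiliary set $Z_x$ is a bijection. It is thus a decomposition of $G_x$ into points, and $\int G_x=[Z_x]=\int Z_x$. Applying Corollary~\ref{cor:int}(2) $n$ times gives $\int G=\int Z$. By Proposition~\ref{prop:perm} we may list the coordinates of $Z'$ first instead, and so $\int G=\int Z'$.

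Hence $\int$ is well defined on $\gsk\VF$. By Proposition~\ref{prop:lift}, $\LL$ is defined on the quotient and $\LL\circ\int$ is the identity. The projection $\MM^j\times U\to U$ is a decomposition of class $[U]X^j$, so $\int\circ\,\LL$ is the identity as well.

Finally, a subset of $\VF^j\times\Aux$ has an integral of degree at most $j$. Conversely, the lift of a polynomial of degree at most $j$ embeds into some $\VF^j\times\Aux$.
\end{proof}

If $p=1$, there are no subdivisions and $\isp$ is generated by $X\sim1+[H]X$. The Grothendieck ring of $\VF$ is then the localization of that of $\RV$ at $1-[H]$. For algebraically closed $K$ of residue characteristic $0$, Theorem~\ref{thm:main} is the first isomorphism of \cite[Theorem~5.17]{Yin}.

\begin{thm}\label{thm:vol}
Under the hypotheses of Theorem~\ref{thm:main}, for every $n\geq1$ the integral gives isomorphisms of semigroups
\[
\gsk\mu\VF[n]\ \cong\ \gsk\mu_\Gamma\VF[n]\ \cong\ \gsk\mu\RV/\mu\isp,
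\]
with inverse $\LL_n$. They are compatible with cartesian products.
\end{thm}
\begin{proof}
We show that $\int(Z,\omega)=\int(Z',\omega')$ whenever there is a $\mu_\Gamma\VF[n]$-morphism $f$ between these objects. The theorem then follows from Proposition~\ref{prop:lift} as before, since $\LL_n(r)\LL_m(r')=\LL_{n+m}(rr')$. We use induction on $n$, for all $A$. After discarding null sets, $f$ is a bijection $Z\to Z'$.

Let $n=1$. Apply Corollary~\ref{cor:int}(1) to the function that records $\omega(z)$, $\omega'(fz)$, and the auxiliary coordinates of $z$ and $fz$. We may thus assume that $Z,Z'\sub\VF$ and that both forms are constant. Choose a chain $\tau$ such that $Z$ is a union of fibers and $f$ is regular on the infinite fibers in $Z$. Such a fiber $b+t\MM$ is mapped onto $f(b)+f'(b)t\MM$. Evaluating at a generic point of the fiber gives $|\omega|=|\omega'||f'(b)|$. Hence the restriction of $\tau$ to $Z$ and the function $\tau\circ f^{-1}$ on $Z'$ are decompositions of the same class.

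Let $n\geq2$, and let $y_1,\dots,y_n$ be the $\VF$-components of $f$. Suppose first that $y_i=x_j$ for some $i$ and $j$. By Proposition~\ref{prop:perm} we may assume that $y_1=x_1$. If $x$ is generic over $A$, then a point $z$ is generic over $Ax$ exactly when $(x,z)$ is generic over $A$. So $f$ restricts to a $\mu_\Gamma\VF[n-1]$-morphism $Z_x\to Z'_x$ over $Ax$. The inductive hypothesis and Corollary~\ref{cor:int}(3) give the result.

In general, some $\partial y_1/\partial x_j$ is nonzero at each generic point. After partitioning $Z$, discarding a null set, and permuting coordinates, we may assume that $\partial y_1/\partial x_1$ exists and is nonzero everywhere on $Z$. Fix $x_2,\dots,x_n$ and the auxiliary coordinates $\zeta$. By Proposition~\ref{prop:prep}, there is a chain in $x_1$ such that the corresponding slice of $Z$ is a union of fibers and $y_1$ is regular on the infinite ones. Then $y_1$ is injective on each fiber in the slice. By compactness these chains combine to a definable function $g:Z\to\Aux$, and
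\[
\Phi(x,\zeta)=(y_1,x_2,\dots,x_n,\zeta,g(x,\zeta))
\]
is injective on $Z$. Transport the form $\omega/\rv(\partial y_1/\partial x_1)$ to $\Phi(Z)$. Then $\Phi$ is a morphism, and so is $f\circ\Phi^{-1}$ by the chain rule. Each of them preserves a coordinate, so the previous case applies to both.
\end{proof}

\section{Discretely valued fields and positive characteristic}\label{sec:last}

Yin notes that local fields of characteristic $0$ carry only a weak section, given by Teichm\"uller representatives and a uniformizer \cite[Remark~2.3]{Yin}. For this weak section the theorems take their classical form, with the ordinary leading term sort $\RV_1$ and one generator for the kernel.

\begin{cor}\label{cor:dvf}
Let $K$ be as in Proposition~\ref{prop:exist}(2), for example a finite extension of $\Q_p$ or of $W(k)[1/p]$ with $k$ perfect. Equip it with the constant $\varpi$, the map $s:\RV_1\to K$ whose nonzero values are the elements $[a]\varpi^n$, and arbitrary structure on $\RV_1$. Let $H_1=\{\xi\in\RV_1:0<|\xi|<1\}$. Then, for $n\geq1$,
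\[
\gsk\VF\cong(\gsk\RV_1)[X]/(X\sim1+[H_1]X),\qquad\gsk\mu\VF[n]\cong\gsk\mu\RV_1/(1\sim[H_1,\mathrm{id}]),
\]
where the semirings on the right are formed from definable subsets of powers of $\RV_1$.
\end{cor}
\begin{proof}
The section of Proposition~\ref{prop:exist}(2) is definable from $s$, by truncating Teichm\"uller expansions. Conversely, $s$ and $\varpi$ are definable from that section once $\rv\circ s$ and $\rv(\varpi)$ are added to the auxiliary structure. So Theorems~\ref{thm:main} and~\ref{thm:vol} apply.

Teichm\"uller digits give definable bijections $\RV_N^\times\cong\RV_1^\times\times k^j$, with $j$ depending on $N$. So the sort $\RV_1$ suffices. They also give $H\cong H_1\times k^e$ and $\rv(1+\varpi^i\MM)\cong k^{e-i}$ for $0\leq i<e$. The subdivisions therefore generate the same congruence as $X\sim[k]X$. Modulo this congruence, the blowup relation becomes $X\sim1+[H_1]X$. Multiplication by $\rv_1(\varpi)$ shows that $[H_1]=[k^\times]+[H_1]$. So the last relation already implies
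\[
X\sim[k^\times]X+1+[H_1]X\sim[k]X.
\]

With forms, let $T$ be the class of a point with the function $\rv_1(\varpi)$, and let $h=[H_1,\mathrm{id}]$. The subdivisions amount to $1\sim[k]T$, and the blowup relation to $1\sim h[k]^eT^e$. Since $h=[k^\times]T+Th$, the relation $1\sim h$ implies $1\sim[k]T$.
\end{proof}

In characteristic $q>0$, take $\RV=\RV_1$ and sections in the sense of \cite[Definition~2.2]{Yin}. The map $\LL$ is still defined on $(\gsk\RV)[X]/\isp$, but Theorem~\ref{thm:main} fails, even for the most familiar fields.

\begin{prop}
\begin{enumerate}
\item Let $K$ be an imperfect valued field of characteristic $q$ with a section, such as $\mathbb F_q((t))$, and let $A$ contain some $a\in K\smallsetminus K^q$. Then $\LL$ is not bijective.
\item Let $K$ be the algebraic closure of $\overline{\mathbb F}_q(t^\Q)$, with an extension of the $t$-adic valuation and the section whose nonzero values are the elements $ct^\gamma$. Over $A=\{t\}$, and for any extra structure on $\RV$, the map $\LL$ is not surjective.
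\end{enumerate}
\end{prop}
\begin{proof}
(1) If $\LL$ were bijective, the degree of $\LL^{-1}[Z]$ would be monotone under definable injections. Since $[\VF]=\LL(1+[\RV^\times]X)$, the set $\VF^n$ would have degree $n$. But $(x,y)\mapsto x^q+ay^q$ is an injection $\VF^2\to\VF$.

(2) The henselization $F$ of $\overline{\mathbb F}_q(t^\Q)$ is perfect, and $\RV(F)=\RV(K)$. So $\operatorname{Gal}(K/F)$ acts by automorphisms of the full structure, fixes $\RV$ pointwise, and has fixed field $F$. Every nonempty lift has a point that is fixed by this group, namely a point $(0,u)$.

Now let $Z=\{x:x^q-x=t^{-1}\}$. The field $F$ embeds into the field of Puiseux series. Comparing coefficients shows that a series solution of this equation involves $t^{-1/q^i}$ for all $i\geq1$, so $Z$ has no point in $F$. Thus the nonempty set $Z$ has no fixed point, and it is not $t$-definably in bijection with a lift.
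\end{proof}

\begin{rem}
The gap condition cannot simply be omitted either. In $\mathbb C((t))$, choose a bijection $g:\mathbb C^\times\to\MM$ with $g(1)=0$. Modify the standard section by replacing its values $ct$ with $ct(1+g(c))$. Then $g$ is definable over $t$, so $\LL(X)=\LL([k^\times])$. These two elements have different degrees and are not $\isp$-congruent.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bu} A.~Buium, \emph{An approximation property for Teichm\"uller points}, Math. Res. Lett. \textbf{3} (1996), 453--457.

\bibitem{CH} R.~Cluckers and I.~Halupczok, \emph{A $p$-adic variant of Kontsevich--Zagier integral operation rules and of Hrushovski--Kazhdan style motivic integration}, J. Reine Angew. Math. \textbf{779} (2021), 105--121.

\bibitem{CHR} R.~Cluckers, I.~Halupczok, and S.~Rideau-Kikuchi, \emph{Hensel minimality I}, Forum Math. Pi \textbf{10} (2022); arXiv:1909.13792.

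\bibitem{CHRV} R.~Cluckers, I.~Halupczok, S.~Rideau-Kikuchi, and F.~Vermeulen, \emph{Hensel minimality II: Mixed characteristic and a diophantine application}, Forum Math. Sigma \textbf{11} (2023); arXiv:2104.09475.

\bibitem{CLip} R.~Cluckers and L.~Lipshitz, \emph{Fields with analytic structure}, J. Eur. Math. Soc. \textbf{13} (2011), 1147--1223.

\bibitem{CL1} R.~Cluckers and F.~Loeser, \emph{Constructible motivic functions and motivic integration}, Invent. Math. \textbf{173} (2008), 23--121.

\bibitem{CL2} R.~Cluckers and F.~Loeser, \emph{Motivic integration in all residue field characteristics for Henselian discretely valued fields of characteristic zero}, J. Reine Angew. Math. \textbf{701} (2015), 1--31.

\bibitem{vdD1} L.~van den Dries, \emph{On the elementary theory of rings of Witt vectors with a multiplicative set of representatives for the residue field}, Manuscripta Math. \textbf{98} (1999), 133--137.

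\bibitem{vdD2} L.~van den Dries, \emph{Lectures on the model theory of valued fields}, in: Model Theory in Algebra, Analysis and Arithmetic, Lecture Notes in Math. 2111, Springer, 2014, 55--157.

\bibitem{Fl} J.~Flenner, \emph{Relative decidability and definability in henselian valued fields}, J. Symbolic Logic \textbf{76} (2011), 1240--1260.

\bibitem{HK} E.~Hrushovski and D.~Kazhdan, \emph{Integration in valued fields}, in: Algebraic Geometry and Number Theory, Progr. Math. 253, Birkh\"auser, 2006, 261--405.

\bibitem{Ke} C.~Kesting, \emph{Tameness properties in multiplicative valued difference fields with lift and section}, arXiv:2409.10406.

\bibitem{SV} M.~Stout and F.~Vermeulen, \emph{Integration in Hensel minimal fields}, arXiv:2510.19659.

\bibitem{TV} J.~Tate and J.~F.~Voloch, \emph{Linear forms in $p$-adic roots of unity}, Internat. Math. Res. Notices (1996), no.~12, 589--601.

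\bibitem{Yin} Y.~Yin, \emph{Integration in algebraically closed valued fields with sections}, Ann. Pure Appl. Logic \textbf{164} (2013), 1--29; arXiv:1204.5979.

\end{thebibliography}

\end{document}
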